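\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\newcommand{\ro}{\varrho}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

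\begin{document}

\title{Bell-shaped functions for diffusion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bell-shape, P\'olya frequency function, Sturm--Liouville operator, variation diminishing operator, subordination, exchangeability}
\subjclass[2020]{26A51, 34B24, 60E07, 60G09, 60J60}

\begin{abstract}
Let $L f = w^{-1} (w f')'$ be the generator of a conservative diffusion on $[0, \infty)$, where the weight $w$ is nondecreasing and vanishes at $0$ to at most finite order. Examples include the radial Laplacians of Euclidean and hyperbolic spaces. We call a probability density $f$ \emph{$L$-bell-shaped} if $L^n f$ changes sign exactly $n$ times for every $n = 0, 1, 2, \ldots$\, Bell-shape has so far been characterised for two translation-invariant operators: the derivative (by Kwa\'snicki and Simon) and the difference operator (by Kwa\'snicki and Wszo{\l}a). We describe all $L$-bell-shaped densities, and the description turns out not to depend on $L$. They are precisely the smooth densities of the diffusion started at $0$ and stopped at an independent time whose distribution is bell-shaped in the classical weak sense. In particular, bell-shaped radial densities are infinitely divisible in every dimension. We also extend Schoenberg's theorem on variation diminishing kernels to all these operators.
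\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{A short history of bell-shape}

A smooth function $f \ge 0$ on $\R$ is \emph{bell-shaped} if it vanishes at infinity and $f^{(n)}$ has exactly $n$ sign changes for each $n$. A finite measure is \emph{weakly bell-shaped} if its convolution with every Gaussian density is bell-shaped. Hirschman~\cite{hirschman} showed that a bell-shaped function cannot have compact support. Stable densities are bell-shaped~\cite{simon,kwasnicki}, and Poisson kernels of a large class of elliptic operators in the half-plane are weakly bell-shaped~\cite{k26}.

The structure of this class was determined by Kwa\'snicki and Simon~\cite{ks}. Every bell-shaped function is the convolution of a P\'olya frequency function and a function which is absolutely monotone on $(-\infty, 0)$ and completely monotone on $(0, \infty)$. It follows that bell-shaped distributions are infinitely divisible. Kwa\'snicki and Wszo{\l}a proved the corresponding theorem for the difference operator, first for one-sided sequences~\cite{kw}, and then for two-sided ones~\cite{kw2}.

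These three results have almost the same form, but each proof depends on an inversion formula of Post's type designed for the group $\R$ or $\Z$. One may therefore ask whether the rigidity of bell-shape is a phenomenon of Fourier analysis on the line, or a consequence of oscillation alone. For instance, which radial functions $f$ on $\R^d$, or on a curved space, have the property that $\Delta^n f$ changes sign across exactly $n$ spheres? We answer this question for a class of operators in which no convolution structure, explicit eigenfunctions or asymptotic behaviour of the coefficients is assumed.

The closest earlier results beyond the line concern the P\'olya frequency factor. Schoenberg~\cite{schoenberg} described all variation diminishing convolution kernels on $\R$. Hirschman did the same for the Hankel transform~\cite{hankel} and for a class of Sturm--Liouville expansions~\cite{hsl}; see also~\cite{karlin}. We obtain a theorem of this kind as a consequence of our main result.

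\subsection{Main results}

Throughout the paper, $w$ is a smooth, positive and nondecreasing function on $(0, \infty)$, $m(dx) = w(x) dx$, and
\[
 L f = \frac{1}{w} \, (w f')' .
\]
We assume that $w(x) \ge x^D$ for some $D$ and all small $x$, and that
\begin{equation}
\label{eq:cons}
 \int_0^\infty \frac{m((0, x))}{w(x)} \, dx = \infty .
\end{equation}
Let $X(t)$ be the diffusion on $[0, \infty)$ generated by $L$, reflected at $0$ if it can reach this point, and let $P_t$ be its semigroup. Condition~\eqref{eq:cons} says that $X(t)$ does not explode. We write $P_t \mu$ for the law of $X(t)$ when $X(0)$ has law $\mu$. Densities are taken with respect to $m$.

A function $f \in C^\infty((0, \infty))$ is \emph{$L$-smooth} if every $L^n f$ extends continuously to $[0, \infty)$ and $w (L^n f)'$ tends to zero at $0$.

\begin{definition}
An $L$-smooth probability density $f$ is \emph{$L$-bell-shaped} if $L^n f$ changes sign exactly $n$ times in $(0, \infty)$ for $n = 0, 1, 2, \ldots$\, A probability measure $\mu$ on $[0, \infty)$ is \emph{weakly $L$-bell-shaped} if $P_t \mu$ has an $L$-bell-shaped density for every $t > 0$.
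\end{definition}

As in the classical case, these are the smallest possible numbers of sign changes; see Lemma~\ref{lem:parts}. Let $\ph_\lambda$ be the $L$-smooth solution of $L \ph_\lambda = -\lambda \ph_\lambda$ with $\ph_\lambda(0) = 1$. For $\lambda \ge 0$ we have $|\ph_\lambda| \le 1$ (Lemma~\ref{lem:kac}), and we define the \emph{transform} of a finite measure $\mu$ by
\[
 \hat\mu(\lambda) = \int_{[0, \infty)} \ph_\lambda(x) \mu(dx) .
\]
As in~\cite{kw,kw2}, a function $\eta$ is \emph{increasing-after-rounding} if $\tilde\eta \le \eta \le \tilde\eta + 1$ for some nondecreasing integer-valued $\tilde\eta$.

\begin{theorem}
\label{thm:main}
For a probability measure $\mu$ on $[0, \infty)$, the following are equivalent:
\begin{enumerate}[label={\textup{(\alph*)}},leftmargin=2.5em]
\item\label{it:a} $\mu$ is weakly $L$-bell-shaped;
\item\label{it:b} $\mu$ is the law of $X(T)$, where $X(0) = 0$ and $T \ge 0$ is an independent random variable with a weakly bell-shaped law;
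\item\label{it:c} there are $b \ge 0$, a summable sequence $\alpha_j \ge 0$ and a probability measure $\sigma$ on $[0, \infty)$ such that
\begin{equation}
\label{eq:factor}
 \hat\mu(\lambda) = e^{-b \lambda} \prod_{j = 1}^\infty \frac{1}{1 + \alpha_j \lambda} \int_{[0, \infty)} \frac{\sigma(da)}{1 + a \lambda} \, , \qquad \lambda \ge 0 ;
\end{equation}
\item\label{it:d} there are $b \ge 0$ and a Borel, increasing-after-rounding function $\eta \ge 0$ on $(0, \infty)$, with $\eta(s) / (s + s^2)$ integrable, such that
\begin{equation}
\label{eq:exp}
 \hat\mu(\lambda) = \exp\biggl(-b \lambda - \int_0^\infty \biggl(\frac{1}{s} - \frac{1}{s + \lambda}\biggr) \eta(s) ds\biggr) , \qquad \lambda \ge 0 .
\end{equation}
\end{enumerate}
Every choice of parameters in~\ref{it:c} or~\ref{it:d} corresponds to exactly one measure $\mu$. If $\mu$ has an $L$-smooth density $f$, then the above conditions hold if and only if $f$ is $L$-bell-shaped.
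\end{theorem}

Note that $L$ does not appear on the right-hand sides of~\eqref{eq:factor} and~\eqref{eq:exp}. Thus the weakly bell-shaped measures of any two of our operators are in a canonical bijection, whether the spectrum is continuous, has gaps, or is discrete. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Its Euclidean case appears to be new, and it has the following form.

\begin{corollary}[bell-shape in $\R^d$]
\label{cor:rd}
For a smooth radial probability density $f$ on $\R^d$, the following are equivalent:
\begin{enumerate}[label={\textup{(\roman*)}},leftmargin=2.5em]
\item $\Delta^n f$, as a function of the radius, changes sign exactly $n$ times for every $n$;
\item $f(x) = \int (4 \pi t)^{-d/2} e^{-|x|^2 / (4 t)} \tau(dt)$ for a weakly bell-shaped probability measure $\tau$ on $(0, \infty)$;
\item the one-dimensional marginal of $f$ is weakly bell-shaped.
\end{enumerate}
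Every such $f$ is infinitely divisible.
\end{corollary}

\begin{proof}
Let $w(r)$ be the area of the sphere of radius $r$. The equivalence of (i) and (ii) is Theorem~\ref{thm:main}. The Fourier transform of $f$ is $\hat\mu(|\xi|^2)$, where $\mu = f m$, and the same formula with $\xi \in \R$ gives the Fourier transform of the marginal. For constant $w$, by Rolle's theorem, a measure is weakly $L$-bell-shaped if and only if its symmetrisation is weakly bell-shaped on $\R$. Hence (i) and (iii) are both equivalent to~\eqref{eq:exp}. Finally, $\tau$ is infinitely divisible by~\eqref{eq:exp}, and subordination preserves this property.
\end{proof}

For a bounded continuous function $G$ on $[0, \infty)$, we say that the operator $G(-L)$ is \emph{variation diminishing} if $G(-L) g$ has no more sign changes than $g$, for every $g \in C_c^\infty((0, \infty))$.

\begin{theorem}
\label{thm:vd}
Let $G = \hat\nu$ for a probability measure $\nu$ on $[0, \infty)$. Then $G(-L)$ is variation diminishing if and only if
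\begin{equation}
\label{eq:pf}
 G(\lambda) = e^{-b \lambda} \prod_{j = 1}^\infty \frac{1}{1 + \alpha_j \lambda} \qquad \text{with } b \ge 0, \ \alpha_j \ge 0, \ \sum_{j = 1}^\infty \alpha_j < \infty .
\end{equation}
\end{theorem}

Let us describe the proof of the difficult implication, \ref{it:a}~$\Rightarrow$~\ref{it:b}. It begins as in~\cite{hirschman,ks,kw2}: we multiply $L^n f$ by a generalised polynomial with the same sign changes. No inversion formula is available after that, and we proceed differently. The product is a probability density, which we use to start a Markov chain on point configurations of decreasing size. Chains of this type are known from the theory of interlacing diffusions~\cite{aow}. The main new observation is that a random length can be attached to every step of the chain, by means of the telegraph process, so that these lengths are \emph{exchangeable} (Proposition~\ref{prop:exch}). This property takes the place of translation invariance. As $n \to \infty$, the theorems of de Finetti and of Edrei and Thoma, together with a Sturm-type argument, produce the time $T$. A determinantal identity which does not involve $L$ then shows that the law of $T$ is weakly bell-shaped.

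For the operator $d/dx$, related limits of splines were studied by Curry and Schoenberg~\cite{cs}, and in terms of ergodic measures by Olshanski and Vershik~\cite{ov}. The use of de Finetti's theorem to obtain Gaussian mixtures is also classical~\cite{kingman}.

\begin{remark}
The explicit formulae in~\ref{it:c} and~\ref{it:d} rely on the theorem of~\cite{ks}, applied to $T$. Unlike~\cite{ks,kw2}, we only consider integrable functions. We do not treat discrete state spaces, or non-symmetric functions for diffusions on the whole line. We also do not know how far the monotonicity of $w$ can be relaxed.
\end{remark}

\subsection{Examples}

Condition~\eqref{eq:cons} holds whenever $w'(x) / w(x) = O(x)$ at infinity. Our results therefore cover:
\begin{itemize}[leftmargin=2.5em]
\item Bessel operators, $w(x) = x^{d - 1}$ with real $d \ge 1$;
\item Jacobi operators, $w(x) = (\sinh x)^p (\cosh x)^q$ with $p, q \ge 0$, and in particular radial Laplacians of all noncompact symmetric spaces of rank one;
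\item the radial Laplacian of any stochastically complete rotationally symmetric manifold in which the area of spheres does not decrease with the radius;
\item Schr\"odinger operators $d^2/dx^2 - V$ on $[0, \infty)$ with the Dirichlet or Neumann condition, where $V$ is smooth and $0 \le V(x) \le C (1 + x^2)$. If $\psi$ is the positive solution of $\psi'' = V \psi$ which satisfies the boundary condition, then $\psi$ is nondecreasing, and conjugation by $\psi$ gives $L$ with $w = \psi^2$.
\end{itemize}
For each of these operators, Theorem~\ref{thm:main} shows that:
\begin{itemize}[leftmargin=2.5em]
\item the fractional heat kernels $\exp(-t (-L)^\gamma) \delta_0$, $0 < \gamma < 1$, are $L$-bell-shaped (here $\eta(s) = t \pi^{-1} \sin(\pi \gamma) s^\gamma$); this includes isotropic stable densities in Euclidean and hyperbolic spaces;
\item the Bessel potentials $(1 - L)^{-\gamma} \delta_0$, $\gamma > 0$, are weakly $L$-bell-shaped (here $\eta = \gamma$ on $(1, \infty)$, and $\eta = 0$ on $(0, 1]$);
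\item a nontrivial convex combination of $P_s \delta_0$ and $P_t \delta_0$, $s \ne t$, is never weakly $L$-bell-shaped, however close $s$ and $t$ are.
\end{itemize}

\subsection{Organisation of the paper}

Section~\ref{sec:pre} contains background material and two auxiliary results of a less standard kind: the construction of exchangeable variables (Section~\ref{sec:exch}) and the description of what we call admissible power series (Section~\ref{sec:adm}). Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, the easy part first, and Theorem~\ref{thm:vd} in Section~\ref{sec:vd}. Two elementary calculations are postponed to appendices.

\section{Preliminaries}
\label{sec:pre}

We write $\W_N = \{x \in \R^N : 0 < x_1 < \ldots < x_N\}$. For functions $g_1, \ldots, g_N$, we denote by $\det(g_1, \ldots, g_N)$ the function $x \mapsto \det[g_i(x_j)]$. From now on $\Delta$ stands for the Vandermonde product
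\[
 \Delta(\lambda_1, \ldots, \lambda_N) = \prod_{i < j} (\lambda_i - \lambda_j) = \det[(-\lambda_i)^{l - 1}]_{i, l = 1}^N .
\]
We often use the fact that a pointwise limit of functions with at most $n$ sign changes has at most $n$ sign changes.

\subsection{Eigenfunctions and the telegraph process}

Define
\[
 J g(x) = \int_0^x \frac{1}{w(y)} \int_0^y g(z) m(dz) \, dy , \qquad u_k = J^k 1 .
\]
Then $L J g = g$, and~\eqref{eq:cons} says that $u_1$ is unbounded. Since $w$ is nondecreasing, $0 < u_k(x) \le x^{2 k} / (2 k)!$ for $x > 0$. For $\lambda \in \C$ we have
\[
 \ph_\lambda = (1 + \lambda J)^{-1} 1 = \sum_{k = 0}^\infty (-\lambda)^k u_k .
\]
For $a > 0$, let $K_\lambda(a, \cdot)$ be zero on $[0, a]$, and on $[a, \infty)$ let it be the solution of $L y = -\lambda y$ with $y(a) = 0$ and $w(a) y'(a) = 1$. Then $K_\lambda(a, x)$ is the kernel of $J (1 + \lambda J)^{-1}$ with respect to $m(da)$, and the resolvent identity reads
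\begin{equation}
\label{eq:resolvent}
 \ph_\kappa(x) - \ph_\lambda(x) = (\lambda - \kappa) \int_0^x K_\lambda(a, x) \ph_\kappa(a) m(da) .
\end{equation}
The next lemma uses the method of Kac~\cite{kac} and Kaplan~\cite{kaplan}.

\begin{lemma}
\label{lem:kac}
For $0 < a < x$ there are random variables $H \in [0, x]$ and $H' \in [0, x - a]$ such that for all $\lambda \in \C$,
\[
 \ph_\lambda(x) = \ex \cos(H \sqrt{\lambda}) , \qquad K_\lambda(a, x) = K_0(a, x) \, \ex \cos(H' \sqrt{\lambda}) .
\]
\end{lemma}

\begin{proof}
Let $v^\pm(s)$, $s \ge a$, start from $\pm 1$. At each point of a Poisson process with intensity $w'/w \ge 0$, both processes are reset to a common, uniformly chosen sign. Thus $v^- \le v^+$. Put $H^\pm(x) = \int_a^x v^\pm(s) ds$, and for $\kappa^2 = -\lambda$ let
\[
 y_\pm(x) = \ex e^{\kappa H^\pm(x)} , \qquad z_\pm(x) = \ex \bigl[v^\pm(x) e^{\kappa H^\pm(x)}\bigr] .
\]
Then $y_\pm' = \kappa z_\pm$ and $z_\pm' = \kappa y_\pm - (w'/w) z_\pm$. Hence $L y_\pm = -\lambda y_\pm$, $y_\pm(a) = 1$ and $y_\pm'(a) = \pm \kappa$. It follows that
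\[
 K_\lambda(a, x) = \frac{y_+(x) - y_-(x)}{2 \kappa w(a)} = \frac{1}{2 w(a)} \, \ex \int_{H^-(x)}^{H^+(x)} e^{\kappa h} dh .
\]
Averaging over $\pm\kappa$ gives the second formula. The function $\frac12 (y_+ + y_-)$ is the solution with value $1$ and derivative $0$ at $a$. Its Volterra series converges term by term to that of $\ph_\lambda$ as $a \to 0^+$. Since $|H^\pm(x)| \le x$, the first formula follows by weak convergence.
\end{proof}

The laws of $H$ and $H'$ depend continuously on $a$ and $x$, because their moments do.

\subsection{The semigroup and the transform}

Under our assumptions $0$ is a regular or an entrance boundary, and $\infty$ is natural. We use the following standard facts; see~\cite{im,egnt}. The operators $P_t$ form a conservative Feller semigroup on $C_0 = C_0([0, \infty))$. Its generator is $L$, defined on those $f \in C_0$ for which $f = f(0) + J g$ with $g \in C_0$. There is a measure $\ro$ on $[0, \infty)$ such that $g \mapsto \hat g = \int \ph_\lambda g \, dm$ extends to a unitary map from $L^2(m)$ onto $L^2(\ro)$, which turns $P_t$ into multiplication by $e^{-t \lambda}$.

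By Lemma~\ref{lem:kac}, $\ph_\lambda(x) \ge \frac12$ when $0 \le \lambda x^2 \le 1$. Parseval's identity for the indicator of $(0, \eps)$ gives $\ro([0, \eps^{-2}]) \le 4 / m((0, \eps))$, so $\ro$ has polynomial growth. Therefore, for a finite measure $\mu$, the measure $P_t \mu$ has the $L$-smooth density
\begin{equation}
\label{eq:spectral}
 x \mapsto \int e^{-t \lambda} \hat\mu(\lambda) \ph_\lambda(x) \ro(d\lambda) .
\end{equation}
In particular, $\hat\mu$ determines $\mu$. Likewise, $G(-L) g = \int G(\lambda) \hat g(\lambda) \ph_\lambda \, \ro(d\lambda)$ is bounded and continuous if $G$ is bounded and $g \in C_c^\infty((0, \infty))$. For $\lambda \ge 0$ the function $\ph_\lambda$ is bounded, and $X(t)$ does not explode, so $P_t \ph_\lambda = e^{-t \lambda} \ph_\lambda$. Consequently, if $X(0)$ has law $\nu$ and $T$ is independent of $X$, then
\begin{equation}
\label{eq:sub}
 \text{the law of $X(T)$ has transform } \hat\nu(\lambda) \, \ex e^{-\lambda T} .
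\end{equation}

\begin{lemma}
\label{lem:vd}
The operators $P_t$ do not increase the number of sign changes of bounded continuous functions. If $G$ is given by~\eqref{eq:pf}, then $G(-L)$ is variation diminishing.
\end{lemma}

\begin{proof}
Let $g \in C_0$, $a > 0$ and $f = (1 - a L)^{-1} g$. On every maximal interval where $f > 0$, the function $f$ attains its maximum. At this point $L f \le 0$, and so $g > 0$. The same applies to $-f$, and hence $f$ has no more sign changes than $g$. Both $P_t g$ and $G(-L) g$ are pointwise limits of products of such resolvents applied to $g$. Bounded functions are handled by truncation.
\end{proof}

\subsection{One-sided bell-shaped distributions}

We need the following form of the theorem of Kwa\'snicki and Simon.

\begin{lemma}
\label{lem:ks}
A probability measure on $[0, \infty)$ is weakly bell-shaped if and only if its Laplace transform is given by the right-hand side of~\eqref{eq:factor}. The right-hand sides of~\eqref{eq:factor} and~\eqref{eq:exp} describe the same class of functions.
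\end{lemma}

\begin{proof}
By Corollary~1.9 in~\cite{ks}, weakly bell-shaped probability measures are the convolutions $h * g$ of two probability measures of the following kind: $h$ is a P\'olya frequency function (possibly a point mass), and $g$ consists of an atom at $0$ and a density such that $g(x)$ and $g(-x)$ are completely monotone on $(0, \infty)$. If $h * g$ is carried by $[0, \infty)$, then both supports are bounded below. Thus $g$ vanishes on $(-\infty, 0)$, and by Bernstein's theorem its Laplace transform is the integral in~\eqref{eq:factor}. Then $h$ is carried by $[0, \infty)$, and such P\'olya frequency functions are exactly those with Laplace transform~\eqref{eq:pf}; see Chapter~7 in~\cite{karlin}. The converse is clear.

The product in~\eqref{eq:factor} has the form~\eqref{eq:exp} with $\eta(s) = \#\{j : \alpha_j s \ge 1\}$. By Steutel's theorem (Theorem~51.12 in~\cite{sato}), the integrals in~\eqref{eq:factor} are exactly the functions~\eqref{eq:exp} with $b = 0$ and $0 \le \eta \le 1$. Adding these two functions $\eta$ proves the second assertion.
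\end{proof}

\subsection{Determinants and exchangeable variables}
\label{sec:exch}

The following identity is proved in Appendix~\ref{app:a}.

\begin{lemma}
\label{lem:det}
Let $x \in \W_N$, $z \in \W_{N - 1}$ and $z_N = \infty$. Put $a_j = \max\{x_{j - 1}, z_{j - 1}\}$ and $b_j = \min\{x_j, z_j\}$. If $L \psi = -\lambda \psi$ on $(0, \infty)$, then
\begin{equation}
\label{eq:det}
 \det\bigl(\psi, K_\lambda(z_1, \cdot), \ldots, K_\lambda(z_{N - 1}, \cdot)\bigr)(x) = \psi(b_1) \prod_{j = 2}^N K_\lambda(a_j, b_j) .
\end{equation}
\end{lemma}

We denote the expression~\eqref{eq:det} with $\psi = \ph_\lambda$ by $\Lambda_\lambda(x, z)$, and we let
\[
 V_N = \det(u_0, \ldots, u_{N - 1}) , \qquad V_0 = 1 .
\]

\begin{proposition}
\label{prop:exch}
We have $V_N > 0$ on $\W_N$. There is a Markov kernel which assigns to $x \in \W_N$ a random pair $(z, Y_N) \in \W_{N - 1} \times [0, x_N]$, with $z_j \le x_{j + 1}$, and which has the following property. Start from $x \in \W_N$, and apply these kernels successively to obtain $Y_N, Y_{N - 1}, \ldots, Y_1$. Then for $\lambda \in \C^N$,
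\begin{equation}
\label{eq:exch}
 \frac{\det(\ph_{\lambda_1}, \ldots, \ph_{\lambda_N})(x)}{V_N(x)} = \Delta(\lambda) \, \ex_x \prod_{i = 1}^N \cos(Y_i \sqrt{\lambda_i}) .
\end{equation}
In particular, $Y_1, \ldots, Y_N$ are exchangeable.
\end{proposition}

\begin{proof}
The function $\Psi_N(\lambda; x) = \det(\ph_{\lambda_1}, \ldots, \ph_{\lambda_N})(x) / \Delta(\lambda)$ is entire and symmetric in $\lambda$, and $\Psi_N(0; x) = V_N(x)$. Subtract the last row of the determinant from the other rows, use~\eqref{eq:resolvent}, and move the last row to the top. By multilinearity and antisymmetrisation in $z$,
\begin{equation}
\label{eq:branch}
 \Psi_N(\lambda; x) = \int_{\W_{N - 1}} \Lambda_{\lambda_N}(x, z) \Psi_{N - 1}(\lambda_1, \ldots, \lambda_{N - 1}; z) \, m(dz_1) \ldots m(dz_{N - 1}) .
\end{equation}
For $N = 1$ there is no variable $z$, and this reads $\Psi_1 = \ph_{\lambda_1}(x_1)$.

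By~\eqref{eq:det}, $\Lambda_0(x, z) \ge 0$. It is positive if $x_j < z_j < x_{j + 1}$ for all $j$, and it vanishes unless $z_j < x_{j + 1}$ for all $j$. Setting $\lambda = 0$ in~\eqref{eq:branch}, we find by induction that $V_N > 0$, and that $\Lambda_0(x, z) V_{N - 1}(z) / V_N(x)$ is a probability density in $z$. We choose $z$ according to this density.

By Lemma~\ref{lem:kac} and~\eqref{eq:det}, $\Lambda_\lambda(x, z) / \Lambda_0(x, z)$ is a product of $N$ characteristic functions of symmetric random variables, evaluated at $\sqrt\lambda$. Given $z$, we let $Y_N$ be the absolute value of the sum of independent copies of these variables. The intervals $(0, b_1)$ and $(a_j, b_j)$ are disjoint, so $Y_N \le x_N$. Now~\eqref{eq:exch} follows from~\eqref{eq:branch} by induction. The expectation in~\eqref{eq:exch} is symmetric in $\lambda$ and it determines the law of $(Y_1, \ldots, Y_N)$, which is therefore exchangeable.
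\end{proof}

Let $p_k(y) = y^{2 k} / (2 k)!$ for $k \ge 0$, and $p_k = 0$ for $k < 0$. Comparing Taylor coefficients in~\eqref{eq:exch}, we obtain
\begin{equation}
\label{eq:moments}
 \frac{\det(u_{k_1}, \ldots, u_{k_N})(x)}{V_N(x)} = \ex_x \det\bigl[p_{k_i - l + 1}(Y_i)\bigr]_{i, l = 1}^N .
\end{equation}

Let $\A_N$ be the linear span of the functions $\det(u_{k_1}, \ldots, u_{k_N})$, and let $\A_N^+$ be the cone of those elements of $\A_N$ which are nonnegative on $\W_N$. We define linear maps $\mathcal J : \A_N \to \A_N$ and $\mathcal I : \A_N \to \A_{N + 1}$ by
\begin{align*}
 \mathcal J \det(g_1, \ldots, g_N) & = \det(J g_1, \ldots, J g_N) , \\
 \mathcal I \det(g_1, \ldots, g_N) & = \det(1, J g_1, \ldots, J g_N) .
\end{align*}
These are integral operators on $\W_N$ with kernels $\det[K_0(z_i, x_j)]$ and $\Lambda_0(x, z)$. The first kernel vanishes if $x_1 \le z_1$, and otherwise it is given by~\eqref{eq:det}, with $\psi$ the solution which extends $K_0(z_1, \cdot)$. Thus both kernels are nonnegative, and $\mathcal J$ and $\mathcal I$ preserve the cones $\A^+_N$. Applying them repeatedly to $u_0$, we see that
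\begin{equation}
\label{eq:descartes}
 \det(u_{k_1}, \ldots, u_{k_N}) \in \A_N^+ \qquad \text{if } 0 \le k_1 < \ldots < k_N .
\end{equation}

For $x \in \W_N$ we introduce the divided differences, the moments and the node function:
\[
 g[x] = \frac{\det(u_0, \ldots, u_{N - 2}, g)(x)}{V_N(x)} \, , \quad M_k(x) = u_{N - 1 + k}[x] , \quad Q_x(y) = \frac{V_{N + 1}(x, y)}{V_N(x)} \, .
\]
The first ratio is symmetric in the points $x_j$. Let $I_x g$ be the linear combination of $u_0, \ldots, u_{N - 1}$ which agrees with $g$ at these points. By Cramer's rule, $g[x]$ is the coefficient of $u_{N - 1}$ in $I_x g$, and
\begin{equation}
\label{eq:newton}
 Q_x = u_N - I_x u_N , \qquad g(y) = I_x g(y) + g[x, y] \, Q_x(y) .
\end{equation}
Since $V_{N + 1} > 0$ on $\W_{N + 1}$, the sign of $Q_x(y)$ is that of $\prod_j (y - x_j)$. By~\eqref{eq:moments} and exchangeability, $M_k(x) = \ex_x p_k(Y_1)$, and hence
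\begin{equation}
\label{eq:one}
 \ex_x \cos(Y_1 \sqrt\lambda) = (J^{N - 1} \ph_\lambda)[x] = (-\lambda)^{1 - N} \ph_\lambda[x] .
\end{equation}
The following bound is uniform in $N$, and it is our source of compactness.

\begin{lemma}
\label{lem:bound}
For all $N, k \ge 1$ and $x \in \W_N$ we have $M_k(x) \le (M_1(x))^k$.
\end{lemma}

\begin{proof}
Suppose that $x, x' \in \W_N$ differ only in the $j$th coordinate, and let $x^\circ$ consist of the common points. The function $Q_x - Q_{x'}$ vanishes on $x^\circ$, so it is equal to $(M_1(x') - M_1(x)) Q_{x^\circ}$. Evaluation at $x_j'$ shows that $M_1(x') - M_1(x)$ has the sign of $x_j' - x_j$. Thus $M_1$ increases in each coordinate.

Let $\tilde x = (x_1 / 2, x_1, \ldots, x_N) \in \W_{N + 1}$. One step of the chain started at $\tilde x$ leads to a configuration $z$ with $z_j \le x_j$. Therefore $M_1(\tilde x) = \ex_{\tilde x} M_1(z) \le M_1(x)$.

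By~\eqref{eq:newton}, on the points of $\tilde x$ and modulo $u_0, \ldots, u_{N - 2}$, we have
\[
 u_N \equiv M_1(x) u_{N - 1} + Q_x , \qquad u_{N + k} \equiv M_{k + 1}(x) u_{N - 1} + M_k(\tilde x) Q_x .
\]
Using~\eqref{eq:descartes}, we obtain
\[
 0 \le \frac{\det(u_0, \ldots, u_{N - 2}, u_N, u_{N + k})(\tilde x)}{V_{N + 1}(\tilde x)} = M_1(x) M_k(\tilde x) - M_{k + 1}(x) .
\]
The lemma follows by induction on $k$, simultaneously for all $N$.
\end{proof}

We also need an integration by parts formula, proved in Appendix~\ref{app:b}.

\begin{lemma}
\label{lem:parts}
Let $f$ be an $L$-smooth probability density such that every $L^n f$ changes sign finitely many times. Then for $0 \le k < n$ and for bounded continuous $g$,
\[
 \int u_k \, L^n f \, dm = 0 , \qquad \int J^n g \, L^n f \, dm = \int g f \, dm ,
\]
with absolutely convergent integrals. Furthermore, $L^n f$ changes sign at least $n$ times.
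\end{lemma}

\subsection{Admissible power series}
\label{sec:adm}

Let $G(\lambda) = \sum_{k \ge 0} h_k (-\lambda)^k$ be a real formal power series with $h_0 = 1$, and set $h_k = 0$ for $k < 0$. We define a linear functional $\langle G, \cdot \rangle$ on each $\A_N$ by
\begin{equation}
\label{eq:pairing}
 \bigl\langle G, \det(u_{k_1}, \ldots, u_{k_N}) \bigr\rangle = \det[h_{k_i - l + 1}]_{i, l = 1}^N .
\end{equation}
This is what the right-hand side of~\eqref{eq:moments} becomes for independent variables with $\ex p_k(Y_i) = h_k$. We call $G$ \emph{admissible} if $\langle G, A \rangle \ge 0$ for all $N$ and all $A \in \A_N^+$.

\begin{proposition}
\label{prop:adm}
Every admissible series is the Taylor series of a function of the form~\eqref{eq:pf}.
\end{proposition}

\begin{proof}
We write $E(\lambda) = 1 / G(\lambda) = \sum_{k \ge 0} e_k \lambda^k$. There are five steps.

\emph{Step 1.} For $k_1 < \ldots < k_N$, the determinant in~\eqref{eq:pairing} is the Jacobi--Trudi determinant $s_\kappa(G) = \det[h_{\kappa_i - i + j}]$ of the partition $\kappa_i = k_{N + 1 - i} - (N - i)$. By~\eqref{eq:descartes}, all of these are nonnegative. The Edrei--Thoma theorem~\cite{asw,edrei,thoma} states that in this case the series converges near $0$ and
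\begin{equation}
\label{eq:edrei}
 E(\lambda) = e^{b \lambda} \prod_{j = 1}^\infty \frac{1 + \alpha_j \lambda}{1 - \beta_j \lambda} \, ,
\end{equation}
with $b \ge 0$ and nonnegative, nonincreasing, summable sequences $\alpha_j$ and $\beta_j$. We suppose that $\beta_1 > 0$, and we derive a contradiction. Let $\zeta_1 < \zeta_2 < \ldots$ be the distinct poles of $E$. Note that $e_k > 0$ and $e_{k + 1} / e_k \to \beta_1$.

\emph{Step 2.} Following an idea from~\cite{asw}, we show that $\tilde G(\lambda) = G(\lambda) / (1 - \beta_1 \lambda)$ is again admissible. For $R \ge N$, the map $\mathcal J \mathcal I^{R - N}$ adds a column of length $R$ to the partition $\kappa$. By the dual Jacobi--Trudi formula (Section~I.3 in~\cite{macdonald}), $s_\kappa(G) = \det[e_{\kappa'_i - i + j}]$, where $\kappa'$ is the conjugate partition. For the enlarged partition, the first row of this matrix is $(e_R, e_{R + 1}, \ldots)$, and the other rows do not depend on $R$. After division by $e_R$, the first row converges to $(1, \beta_1, \beta_1^2, \ldots)$. In the limiting matrix, subtract from each column $\beta_1$ times the preceding one. The first row becomes $(1, 0, \ldots, 0)$, and the complementary minor is $s_\kappa(\tilde G)$, because $1 / \tilde G$ has coefficients $e_k - \beta_1 e_{k - 1}$. By linearity, for $A \in \A_N^+$,
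\[
 \langle \tilde G, A \rangle = \lim_{R \to \infty} \frac{\langle G, \mathcal J \mathcal I^{R - N} A \rangle}{e_R} \ge 0 .
\]
Repeating this finitely many times, for each pole $\zeta_k$ we obtain an admissible series whose reciprocal has a simple pole at $\zeta_k$, and whose other poles are $\zeta_{k + 1}, \zeta_{k + 2}, \ldots$

\emph{Step 3.} For an admissible series, let $c_N(y)$ be the coefficient of $\lambda^N$ in $E(\lambda) \ph_\lambda(y)$. We claim that for $N \ge 1$ and $y > 0$,
\begin{equation}
\label{eq:wronskian}
 c_N'(y) c_{N + 1}(y) - c_N(y) c_{N + 1}'(y) \ge 0 .
\end{equation}
Put $q_N = (-1)^N c_N = u_N - e_1 u_{N - 1} + \ldots$, and let $\omega$ be the linear functional with $\omega(u_k) = h_k$. Then $\langle G, \det(g_1, \ldots, g_N) \rangle = \det[\omega(L^{l - 1} g_i)]$. Since $L q_k = q_{k - 1}$ and $E G = 1$, the number $\omega(L^l q_k)$ is $1$ if $k = l$, and $0$ otherwise. Consider
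\[
 A(x) = \frac{\partial}{\partial y'} V_{N + 2}(x, y, y') \Big|_{y' = y} , \qquad x \in \W_N .
\]
If $y' > y$ and no $x_j$ lies in $[y, y']$, then $(x, y, y')$ is an even permutation of a point of $\W_{N + 2}$. Hence $A \in \A_N^+$. Write $V_{N + 2} = \det(q_0, \ldots, q_{N + 1})$ and expand it along the last two columns. The functional $\langle G, \cdot \rangle$ annihilates every minor which contains $q_N$ or $q_{N + 1}$. We are left with $\langle G, A \rangle = q_N(y) q_{N + 1}'(y) - q_N'(y) q_{N + 1}(y)$, and~\eqref{eq:wronskian} follows.

\emph{Step 4.} Define the Pr\"ufer angle $\thet_\lambda(y)$, continuous and with $\thet_\lambda(0) = 0$, by
\[
 (\ph_\lambda, -w \ph_\lambda') = r_\lambda (\cos \thet_\lambda, \sin \thet_\lambda) , \qquad r_\lambda > 0 .
\]
Fix $y > 0$. By Sturm--Liouville theory, $\thet_\lambda(y)$ is strictly increasing in $\lambda$, and the zeroes $\lambda_i(y)$ of $\lambda \mapsto \ph_\lambda(y)$ are positive and simple. This entire function has order at most $\frac12$ and it is not a polynomial. Thus it has infinitely many zeroes, $\thet_\lambda(y) \to \infty$ as $\lambda \to \infty$, and
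\begin{equation}
\label{eq:hadamard}
 \ph_\lambda(y) = \prod_i \biggl(1 - \frac{\lambda}{\lambda_i(y)}\biggr) , \qquad u_1(y) = \sum_i \frac{1}{\lambda_i(y)} \, .
\end{equation}

Let $\zeta = \zeta_k$. In this step $E$, $e_N$ and $c_N$ refer to the series constructed at the end of Step~2, for which $\zeta$ is the first pole and is simple. We omit the argument $y$, and we define
\begin{gather*}
 \ell(\lambda) = \ph_\zeta' \ph_\lambda - \ph_\zeta \ph_\lambda' = w^{-1} r_\zeta r_\lambda \sin(\thet_\lambda - \thet_\zeta) , \\
 \gamma_N = \ph_\zeta' c_N - \ph_\zeta c_N' , \qquad \delta_N = \ph_\zeta c_N + \ph_\zeta' c_N' .
\end{gather*}
The numbers $\gamma_N$ are the Taylor coefficients of $E \ell$. The pole at $\zeta$ dominates the asymptotics of the coefficients, so $c_N / e_N \to \ph_\zeta$ and $c_N' / e_N \to \ph_\zeta'$. Hence $\delta_N > 0$ for large $N$, and $\gamma_N / \delta_N \to 0$. On the other hand, by~\eqref{eq:wronskian},
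\[
 \delta_N \gamma_{N + 1} - \delta_{N + 1} \gamma_N = \bigl(\ph_\zeta^2 + (\ph_\zeta')^2\bigr) (c_N' c_{N + 1} - c_N c_{N + 1}') \ge 0 ,
\]
so that $\gamma_N / \delta_N$ is eventually nondecreasing. We conclude that $\gamma_N \le 0$ for large $N$.

Suppose that $\zeta$ is the last pole. As $\ell(\zeta) = 0$, the function $E \ell$ is then entire. It is not identically zero and its coefficients are eventually nonpositive, so it has finitely many positive zeroes. This is impossible, because $\thet_\lambda \to \infty$. Therefore the next pole $\zeta_{k + 1}$ exists.

The Taylor series of $E \ell$ converges for $|\lambda| < \zeta_{k + 1}$, and so $E \ell$ is bounded above on $[0, \zeta_{k + 1})$. Since $E(\lambda) \to -\infty$ as $\lambda \to \zeta_{k + 1}^-$, we must have $\ell(\zeta_{k + 1}) \ge 0$. Thus $\sin(\thet_{\zeta_{k + 1}}(y) - \thet_{\zeta_k}(y)) \ge 0$ for every $y > 0$. By continuity in $y$, the difference of the two angles never exceeds $\pi$. It follows that for every $k$ and $y$, the interval $(\zeta_k, \zeta_{k + 1}]$ contains at most one of the zeroes $\lambda_i(y)$.

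\emph{Step 5.} By Step~4, the sum of $1 / \lambda_i(y)$ over the zeroes greater than $\zeta_1$ is at most $B = \sum_k 1 / \zeta_k < \infty$. Let $\Pi_y(\lambda)$ be the part of the product~\eqref{eq:hadamard} which corresponds to these zeroes. Then $\Pi_y(0) = 1$ and $|\Pi_y(\lambda)| \le e^{B |\lambda|}$. By Montel's theorem and the identity theorem, there is $c > 0$ such that for every $y$ we have $|\Pi_y(\lambda)| \ge c$ at some $\lambda \in [3 \zeta_1, 4 \zeta_1]$. For this $\lambda$, Lemma~\ref{lem:kac} gives
\[
 1 \ge |\ph_\lambda(y)| \ge c \prod_{\lambda_i(y) \le \zeta_1} \biggl(1 + \frac{\zeta_1}{\lambda_i(y)}\biggr) \ge c \zeta_1 \sum_{\lambda_i(y) \le \zeta_1} \frac{1}{\lambda_i(y)} \, .
\]
By~\eqref{eq:hadamard}, $u_1(y) \le B + 1 / (c \zeta_1)$ for all $y$. This contradicts~\eqref{eq:cons}, and so $\beta_1 = 0$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

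By~\eqref{eq:sub}, Lemma~\ref{lem:ks} and the injectivity of the transform, conditions~\ref{it:b}, \ref{it:c} and~\ref{it:d} of Theorem~\ref{thm:main} are equivalent, and each choice of parameters corresponds to exactly one measure. It remains to connect these conditions with~\ref{it:a}. We state the two directions as separate theorems.

\subsection{Variation diminishing operators and mixtures of resolvents}

In view of Lemma~\ref{lem:vd} and~\eqref{eq:sub}, the following result contains the implication \ref{it:c}~$\Rightarrow$~\ref{it:a}.

\begin{theorem}
\label{thm:direct}
Suppose that $G = \hat\nu$ for a probability measure $\nu$, and that $G(-L)$ is variation diminishing. Let $S(\lambda) = \int (1 + a \lambda)^{-1} \sigma(da)$ for a probability measure $\sigma$ on $[0, \infty)$. Then $G S$ is the transform of a weakly $L$-bell-shaped measure.
\end{theorem}

\begin{proof}
By~\eqref{eq:sub}, $G S = \hat\mu$ for a probability measure $\mu$. Let $f$ be the density~\eqref{eq:spectral} of $P_t \mu$. Then
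\begin{equation}
\label{eq:lnf}
 L^n f(x) = \int e^{-t \lambda} G(\lambda) \, (-\lambda)^n S(\lambda) \, \ph_\lambda(x) \ro(d\lambda) .
\end{equation}
By Lemma~\ref{lem:parts}, it suffices to show that this function has at most $n$ sign changes. By approximation, we may assume that $\sigma$ is carried by a finite subset of $(0, \infty)$. Division of polynomials gives
\[
 (-\lambda)^n S(\lambda) = \int \frac{a^{-n} \sigma(da)}{1 + a \lambda} + \sum_{k = 0}^{n - 1} d_k (-\lambda)^k .
\]
The integral is the transform of a finite nonnegative measure $\chi$ with no atom at $0$. Choose points $0 < z_1 < \ldots < z_n < \eps$, and replace each $(-\lambda)^k$ by $\ph_\lambda[z_1, \ldots, z_{k + 1}]$. By~\eqref{eq:one}, this divided difference equals $(-\lambda)^k \ex \cos(Y \sqrt\lambda)$ with $0 \le Y \le \eps$. In this way we obtain a signed measure $\chi_\eps$, which consists of atoms at $z_1, \ldots, z_n$ and the restriction of $\chi$ to $(\eps, \infty)$, such that
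\[
 |\hat\chi_\eps(\lambda)| \le C (1 + \lambda)^n , \qquad \lim_{\eps \to 0^+} \hat\chi_\eps(\lambda) = (-\lambda)^n S(\lambda) .
\]
Each $\chi_\eps$ is a weak limit of measures $g m$ of uniformly bounded total variation, where $g \in C_c^\infty((0, \infty))$ has at most $n$ sign changes. By the assumption and Lemma~\ref{lem:vd}, $P_t G(-L) g$ has at most $n$ sign changes. This function is given by~\eqref{eq:lnf} with $\hat g(\lambda)$ in place of $(-\lambda)^n S(\lambda)$. Two applications of the dominated convergence theorem complete the proof.
\end{proof}

\subsection{Transforms of $L$-bell-shaped functions}

\begin{theorem}
\label{thm:hard}
If $f$ is $L$-bell-shaped, then $F(\lambda) = \int \ph_\lambda f \, dm$ is the Laplace transform of a weakly bell-shaped probability measure on $[0, \infty)$.
\end{theorem}

\begin{proof}
We proceed in six steps.

\emph{Step 1.} Fix $n \ge 1$, and let $x \in \W_n$ consist of points at which $L^n f$ changes sign, so that $Q_x L^n f$ has constant sign. By Lemma~\ref{lem:parts}, this product has integral $1$. Hence
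\[
 \pi_n(dy) = Q_x(y) L^n f(y) m(dy)
\]
is a probability measure. Let $Z_n \in \W_{n + 1}$ be obtained by adding to $x$ a random point with law $\pi_n$. We start the chain of Proposition~\ref{prop:exch} from $Z_n$, and we denote the resulting exchangeable variables by $Y_1^n, \ldots, Y_{n + 1}^n$. For $N \le n + 1$ and $\lambda_i \ge 0$, let
\[
 \Phi_N^n(\lambda_1, \ldots, \lambda_N) = \ex \prod_{i = 1}^N \cos(Y_i^n \sqrt{\lambda_i}) .
\]
By~\eqref{eq:one}, \eqref{eq:newton} and Lemma~\ref{lem:parts},
\begin{equation}
\label{eq:first}
 \Phi_1^n(\lambda) = \int (J^n \ph_\lambda)[x, y] \, \pi_n(dy) = \int (J^n \ph_\lambda - I_x J^n \ph_\lambda) \, L^n f \, dm = F(\lambda) .
\end{equation}
In particular, the law of $Y_i^n$ depends on neither $i$ nor $n$.

\emph{Step 2.} For $\lambda = (\lambda_0, \ldots, \lambda_N)$, let $\lambda^{(i)}$ be the vector with $\lambda_i$ removed. We claim that for $1 \le N \le n + 1$,
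\begin{equation}
\label{eq:key}
 \sum_{i = 0}^N (-1)^i \lambda_i^{N - 1} F(\lambda_i) \, \Delta(\lambda^{(i)}) \, \Phi_N^n(\lambda^{(i)}) = 0 .
\end{equation}
Since $\ph_\lambda = \sum_{k < n} (-\lambda)^k u_k + (-\lambda)^n J^n \ph_\lambda$, Lemma~\ref{lem:parts} gives $\int \ph_\lambda L^n f \, dm = (-\lambda)^n F(\lambda)$. Now integrate~\eqref{eq:exch}, written for the configuration $(x, y)$, with respect to $\pi_n(dy)$. The factor $V_{n + 1}(x, y)$ cancels, and only one column depends on $y$. Therefore
\[
 (\Delta \cdot \Phi_{n + 1}^n)(\lambda_1, \ldots, \lambda_{n + 1}) = \frac{\det\bigl[\ph_{\lambda_i}(x_1), \ldots, \ph_{\lambda_i}(x_n), (-\lambda_i)^n F(\lambda_i)\bigr]_{i = 1}^{n + 1}}{V_n(x)} \, .
\]
Thus for $N = n + 1$, the sum in~\eqref{eq:key} is the expansion of a determinant with two proportional columns. If $N \ge 2$ and we set $\lambda_N = 0$, then the sum in~\eqref{eq:key} becomes $\lambda_0 \ldots \lambda_{N - 1}$ times the corresponding sum for $N - 1$. The claim follows by downward induction.

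\emph{Step 3.} Let $S_n = M_1(Z_n)$. By Lemma~\ref{lem:bound},
\begin{equation}
\label{eq:ui}
 \ex[(Y_i^n)^{2 k} \mid Z_n] \le (2 k)! \, S_n^k ,
\end{equation}
with equality for $k = 1$. The Paley--Zygmund inequality yields $\pr((Y_1^n)^2 \ge S_n \mid Z_n) \ge \frac{1}{24}$, and hence
\[
 \pr(S_n > R) \le 24 \, \pr((Y_1^n)^2 > R) .
\]
By Step~1, the right-hand side does not depend on $n$, so the sequence $S_n$ is tight. Put $Y_i^n = 0$ for $i > n + 1$. Along a subsequence, $(S_n, Y_1^n, Y_2^n, \ldots)$ converges in distribution to some $(S, Y_1, Y_2, \ldots)$. The pairs $(S, Y_i)$ form an infinite exchangeable sequence. By de Finetti's theorem, the variables $Y_i$ are independent and identically distributed conditionally on
\[
 \T = \bigcap_{N} \sigma(S, Y_{N + 1}, Y_{N + 2}, \ldots) .
\]
By~\eqref{eq:ui} and Fatou's lemma, $\ex[p_k(Y_1) ; S < R] \le R^k$. Hence the conditional moments $h_k = \ex[p_k(Y_1) \mid \T]$ are almost surely finite.

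\emph{Step 4.} We show that the random series $G(\lambda) = \sum_k h_k (-\lambda)^k$ is almost surely admissible. Fix $A \in \A_N^+$. Extending~\eqref{eq:moments} by linearity, we obtain a polynomial $U_A$ such that
\begin{gather*}
 \ex_z U_A(Y_1, \ldots, Y_N) = \frac{A(z)}{V_N(z)} \ge 0 \quad \text{for } z \in \W_N , \\
 \ex[U_A(Y_1, \ldots, Y_N) \mid \T] = \langle G, A \rangle .
\end{gather*}
The first formula refers to the chain started at $z$, and the second one to the limiting sequence. Let $N' > N$, and let $\psi \ge 0$ be continuous and compactly supported. For $n \ge N'$, the variables $S_n, Y_{N + 1}^n, \ldots, Y_{N'}^n$ are known by the time the chain reaches $\W_N$. By the Markov property,
\[
 \ex\bigl[\psi(S_n, Y_{N + 1}^n, \ldots, Y_{N'}^n) \, U_A(Y_1^n, \ldots, Y_N^n)\bigr] \ge 0 .
\]
As $S_n$ is bounded on the support of $\psi$, these random variables are uniformly integrable by~\eqref{eq:ui}, and the inequality passes to the limit. By a monotone class argument, $\ex[U_A(Y_1, \ldots, Y_N) ; C] \ge 0$ for every event $C \in \sigma(S, Y_{N + 1}, Y_{N + 2}, \ldots)$ on which $S$ is bounded. Taking $C \in \T$, we find that $\langle G, A \rangle \ge 0$ almost surely.

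Each $\A_N$ is an increasing union of finite-dimensional spaces, and in each of these the cone $\A_N^+$ has a countable dense subset. Therefore, with probability one, the inequality holds for all $N$ and $A$ simultaneously.

\emph{Step 5.} By Proposition~\ref{prop:adm}, $G$ is almost surely of the form~\eqref{eq:pf}. Thus it is the Laplace transform of a random probability measure $\tau_*$ on $[0, \infty)$, which is a P\'olya frequency function or a point mass. Since the series converges near $0$, the conditional law of $Y_1$ has an exponential moment. Hence $\ex[\cos(\xi Y_1) \mid \T]$ is analytic in a strip around the real axis, and so it is equal to $G(\xi^2)$ for all $\xi \in \R$.

By~\eqref{eq:first}, $F = \ex G$ is the Laplace transform of the probability measure $\tau = \ex \tau_*$. Furthermore, along our subsequence, $\Phi_N^n$ converges pointwise to
\[
 \Phi_N(\lambda_1, \ldots, \lambda_N) = \ex\bigl[G(\lambda_1) \ldots G(\lambda_N)\bigr] .
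\]
Consequently, \eqref{eq:key} holds for every $N$ with $\Phi_N$ in place of $\Phi_N^n$. By analytic continuation and continuity, it holds whenever all $\lambda_i$ have nonnegative real part, and in particular on the imaginary axis.

\emph{Step 6.} It remains to prove that $\tau$ is weakly bell-shaped. Let $\gamma$ be a centred Gaussian density on $\R$, and let $k_* = \tau_* * \gamma$, $g_* = k_* * \gamma$ and $g = \ex g_* = \tau * \gamma * \gamma$. Define
\[
 D_N(t_1, \ldots, t_N) = \ex \det\bigl[(-1)^{l - 1} g_*^{(l - 1)}(t_i)\bigr]_{i, l = 1}^N .
\]
The Fourier transform of $D_N$ at $\xi \in \R^N$ is $\Delta(i \xi) \Phi_N(i \xi)$ times a product of Gaussian factors. Multiplying~\eqref{eq:key} by such factors and inverting the Fourier transform, we obtain
\begin{equation}
\label{eq:time}
 \sum_{i = 0}^N (-1)^i g^{(N - 1)}(t_i) \, D_N(t^{(i)}) = 0 , \qquad t \in \R^{N + 1} .
\end{equation}

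We claim that $D_N(t) > 0$ when $t_1 < \ldots < t_N$. By the Cauchy--Binet formula, the determinant in the definition of $D_N$ is equal to
\[
 \int_{s_1 < \ldots < s_N} \det[k_*(t_i - s_j)] \, \det\bigl[(-1)^{l - 1} \gamma^{(l - 1)}(s_j)\bigr] \, ds .
\]
The second determinant is a positive multiple of $\prod_j \gamma(s_j) \prod_{i < j} (s_j - s_i)$. The first one is nonnegative, because $k_*$ is a P\'olya frequency function. It is also continuous in $s$ and not identically zero, because distinct translates of $k_*$ are linearly independent. This proves the claim.

By~\eqref{eq:time}, $g^{(N - 1)}$ cannot take values of strictly alternating signs at $N + 1$ increasing points. Thus it has at most $N - 1$ sign changes. All derivatives of $g$ vanish at $\pm\infty$, so by Rolle's theorem it has exactly that many. Hence $g$ is bell-shaped for every $\gamma$, as required.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
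Suppose that~\ref{it:a} holds. By Theorem~\ref{thm:hard}, for every $t > 0$ the function $e^{-t \lambda} \hat\mu(\lambda)$ is the Laplace transform of a weakly bell-shaped measure $\tau_t$ on $[0, \infty)$. For $0 < s < t$, the measure $\tau_t$ is the translate of $\tau_s$ by $t - s$, so it is carried by $[t, \infty)$. Translating it back by $t$, we obtain a weakly bell-shaped law on $[0, \infty)$ with Laplace transform $\hat\mu$. This gives~\ref{it:c}, and so all four conditions are equivalent.

Finally, let $\mu$ have an $L$-smooth density $f$. If $f$ is $L$-bell-shaped, then~\ref{it:c} holds by Theorem~\ref{thm:hard}. Conversely, assume~\ref{it:a}, and let $f_t$ be the density of $P_t \mu$. As $t \to 0^+$, $L^n f_t$ converges to $L^n f$ in the sense of distributions on $(0, \infty)$. Testing against nonnegative bump functions, we see that $L^n f$ has at most $n$ sign changes. By Lemma~\ref{lem:parts}, it has exactly $n$.
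\end{proof}

\section{Proof of the theorem on variation diminishing operators}
\label{sec:vd}

\begin{proof}[Proof of Theorem~\ref{thm:vd}]
Sufficiency is part of Lemma~\ref{lem:vd}. Suppose that $G(-L)$ is variation diminishing. By Theorems~\ref{thm:direct} and~\ref{thm:main}, $G S$ has the form~\eqref{eq:exp} for every $S$ as in Theorem~\ref{thm:direct}. Let $\eta$ be the function which corresponds to $S = 1$. By Stieltjes inversion, the function in~\eqref{eq:exp} is determined almost everywhere. Using Steutel's theorem as in Lemma~\ref{lem:ks}, we find that $\eta + \xi$ is almost everywhere equal to an increasing-after-rounding function, for every Borel $\xi : (0, \infty) \to [0, 1]$ which vanishes near $0$.

If an increasing-after-rounding function exceeds an integer $k$ at some point, then it is at least $k$ to the right of that point. Suppose that $k - 1 < \eta < k$ on a set of positive measure. This set contains sets $B_1$ and $B_2$ of positive measure, with $B_1$ separated from $0$ and lying to the left of $B_2$. Taking the indicator of $B_1$ as $\xi$, we reach a contradiction. Thus $\eta$ is almost everywhere integer-valued. Similarly, if $\eta \ge k$ on $B_1$ and $\eta \le k - 1$ on $B_2$ for two sets placed in this way, then half of the indicator of $B_1$ leads to a contradiction. Therefore $\eta$ is almost everywhere equal to a nondecreasing integer-valued function. Formula~\eqref{eq:exp} now reduces to~\eqref{eq:pf}, where $1 / \alpha_j$ are the points at which $\eta$ jumps, repeated according to the size of the jump.
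\end{proof}

\appendix

\section{A determinantal identity}
\label{app:a}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
We write $K = K_\lambda$, and by a solution we mean a solution of $L y = -\lambda y$ on $(0, \infty)$. For $N = 1$ there is nothing to prove. We let $N \ge 2$ and use induction.

Suppose first that $z_1 \ge x_1$. Then only the first entry of the first column can be nonzero, and it equals $\psi(x_1) = \psi(b_1)$. If $x_2 \le z_1$, then the complementary minor has a zero column, and also $K(a_2, b_2) = 0$. If $x_2 > z_1$, then the first row of this minor consists of values of the solution which agrees with $K(z_1, \cdot)$ on $[z_1, \infty)$. By the induction hypothesis, the minor is equal to $K(z_1, b_2) \prod_{j \ge 3} K(a_j, b_j)$. Since $a_2 = z_1$, this is~\eqref{eq:det}.

Now suppose that $z_1 < x_1$. If also $z_2 \le x_1$, then the first three rows are values of solutions, so they are linearly dependent. In this case $K(a_2, b_2) = K(x_1, z_2) = 0$ as well. If $z_2 > x_1$, then the first two rows are values of two solutions whose Wronskian, multiplied by $w$, is the constant $\psi(z_1) = \psi(b_1)$. Let $\tilde\psi$ be a solution with $\tilde\psi(x_1) = 1$. For the pair $\tilde\psi$, $K(x_1, \cdot)$ the corresponding constant is $1$. The space of solutions has dimension two, so our determinant is $\psi(b_1)$ times the determinant in which $\psi$ and $z_1$ are replaced by $\tilde\psi$ and $x_1$. The latter was evaluated in the preceding paragraph.
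\end{proof}

\section{Integration by parts}
\label{app:b}

\begin{proof}[Proof of Lemma~\ref{lem:parts}]
Let $h$ be $L$-smooth and integrable, and suppose that $L h$ has constant sign on some interval $(x_0, \infty)$. Then $w(x) h'(x) = \int_0^x L h \, dm$ has a limit in $[-\infty, \infty]$, and $h$ is eventually monotone. Since $m$ is infinite, $h$ tends to zero. If the limit of $w h'$ were not zero, we would have $|h(x)| \ge c \int_x^\infty dy / w(y)$ for large $x$. By Tonelli's theorem and~\eqref{eq:cons}, $h$ would not be integrable. Hence $L h$ is integrable, $\int L h \, dm = 0$, and
\begin{equation}
\label{eq:tail}
 h(x) = \int_x^\infty \frac{1}{w(y)} \int_y^\infty L h(z) m(dz) \, dy .
\end{equation}

Suppose in addition that $h u_k$ is integrable. Let $\tilde u_k$ be equal to $u_k$ on $(x_0, \infty)$, and to zero elsewhere. By~\eqref{eq:tail} and Tonelli's theorem, $\int |L h| \, J \tilde u_k \, dm = \int |h| \tilde u_k \, dm < \infty$. For large $y$ we have $\int_0^y u_k \, dm \le 2 \int_0^y \tilde u_k \, dm$, and so $u_{k + 1} \le C + 2 J \tilde u_k$. Therefore $u_{k + 1} L h$ is integrable. By~\eqref{eq:tail} and Fubini's theorem, $\int g h \, dm = \int J g \, L h \, dm$ whenever $|g| \le C u_k$.

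By induction, every $L^j f$ is integrable, its integral is zero for $j \ge 1$, and
\[
 \int J^k g \, L^{j + k} f \, dm = \int g \, L^j f \, dm
\]
for bounded continuous $g$. This contains both formulae of the lemma.

If $L^n f$ changed sign only at the points of some $x \in \W_k$ with $k < n$, then $Q_x L^n f$ would have constant sign and zero integral (here $Q_x = 1$ when $k = 0$). Thus $L^n f$ would vanish identically, contrary to $\int u_n L^n f \, dm = 1$.
\end{proof}

\end{document}
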